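\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{{\scriptscriptstyle\parallel}}
\newcommand{\np}{\nabla_\perp}
\newcommand{\dz}{\partial_\pa}
\newcommand{\PP}{\mathbb P_\perp}
\newcommand{\QQ}{\mathbb Q_\perp}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\sP}{\mathsf P}
\newcommand{\dd}{\mathfrak d}
\newcommand{\wto}{\rightharpoonup}

\title[The exact range of dissipation for the RMHD limit]{The exact range of dissipation for the reduced MHD limit of compressible weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

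\begin{abstract}
Besse and Cheverry derived reduced magnetohydrodynamics (RMHD) as a weak limit of compressible MHD, assuming that all rescaled viscosities and resistivities stay positive. This excludes isotropic dissipation. We determine exactly which shear viscosities and resistivities allow the limit for all data of bounded energy. The perpendicular coefficients must have positive limits, the limits of the parallel ones must be both positive or both zero, and the parallel viscosity must be at least of order $\e^4$. These conditions are sufficient in the periodic box and in the whole space, and necessary in the periodic box. We also prove that every weak solution of the limit system satisfies the energy equality. This yields convergence in the energy norm for strongly convergent data, which may be unprepared in the whole space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

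\section{Introduction}

Reduced magnetohydrodynamics \cite{KP,Str} describes a plasma whose fluctuations are elongated along a strong magnetic field. In turbulence theory it is commonly used with dissipation across the field only, because an isotropic Laplacian loses its parallel part in this scaling. We justify that model for weak solutions, and we find the full range of coefficients for which such a justification is possible.

\subsection{The penalized system}
Let $\Omega$ be $\T^3=(\R/2\pi\mathbb Z)^3$ or $\R^3$. The indices $\perp$ and $\pa$ refer to the first two components and to the third one. Put $\nabla_\e=(\np,\e\dz)$ and $(\nabla\cdot(u\otimes v))_i=\sum_j\partial_j(u_iv_j)$. The system studied in \cite{BC} is
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\partial_t\rho+\nabla_\e\cdot m=0,\qquad m=\rho v,\qquad p=a\rho^\gamma,\\
&\partial_tm+\nabla_\e\cdot(m\otimes v)+\frac{\nabla_\e p}{\e^2}+\frac1\e(e_\pa+\e B)\times(\nabla_\e\times B)=\Delta^\e_\mu v+\lambda^\e\nabla_\e\nabla_\e\cdot v,\\
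&\partial_tB+\frac1\e\nabla_\e\times\big((e_\pa+\e B)\times v\big)=\Delta^\e_\eta B,\qquad\nabla_\e\cdot B=0.
\end{aligned}\right.
\end{equation}
Here $\Delta_\mu^\e=\mu^\e_\perp\Delta_\perp+\mu^\e_\pa\dz^2$ and $\Delta_\eta^\e=\eta^\e_\perp\Delta_\perp+\eta^\e_\pa\dz^2$. Throughout, $a>0$, $\gamma>3/2$, the five coefficients are positive for each $\e>0$, and
\[
\lambda^\e\to\lambda>0,\qquad(\mu_\perp^\e,\eta_\perp^\e,\mu_\pa^\e,\eta_\pa^\e)\to(\mu_\perp,\eta_\perp,\mu_\pa,\eta_\pa)\in[0,\infty)^4\quad\text{as }\e\to0.
\]
Isotropic dissipation corresponds to $\mu^\e_\pa=\e^2\mu^\e_\perp$ and $\eta^\e_\pa=\e^2\eta^\e_\perp$. We set
\[
b=a\gamma,\quad c=1+1/b,\quad\varrho=(\rho-1)/\e,\quad\sigma=B_\pa-\varrho,\quad\phi=b\varrho+B_\pa .
\]

\subsection{The RMHD model}
Let $\langle f\rangle$ be the mean of $f$ in $x_\perp$ on $\T^3$, and $\langle f\rangle=0$ on $\R^3$. The limit system is
\begin{equation}\label{rmhd}
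\left\{\begin{aligned}
&\partial_tv_\perp-\dz B_\perp+\np\cdot(v_\perp\otimes v_\perp-B_\perp\otimes B_\perp)+\np\pi=\Delta_\mu v_\perp,\\
&\partial_tv_\pa+b\dz\varrho+\np\cdot(v_\pa v_\perp-B_\pa B_\perp)=\Delta_\mu v_\pa,\\
&\partial_tB_\perp-\dz v_\perp+\np\cdot(B_\perp\otimes v_\perp-v_\perp\otimes B_\perp)=\Delta_\eta B_\perp,\\
&\partial_t\sigma-\dz v_\pa+\np\cdot(\sigma v_\perp-v_\pa B_\perp)=\Delta_\eta B_\pa,\\
&\np\cdot v_\perp=\np\cdot B_\perp=0,\qquad\np\phi=0,\qquad\langle B_\pa\rangle=0 .
\end{aligned}\right.
\end{equation}
The constraints give $\varrho=\langle\varrho\rangle-B_\pa/b$ and $\sigma=cB_\pa-\langle\varrho\rangle$. The means decouple and solve
\begin{equation}\label{means}
\partial_t\langle\varrho\rangle+\dz\langle v_\pa\rangle=0,\qquad\partial_t\langle v_\pa\rangle+b\dz\langle\varrho\rangle=\mu_\pa\dz^2\langle v_\pa\rangle ,
\end{equation}
while $(v_\perp,v_\pa-\langle v_\pa\rangle,B)$ solves the RMHD equations as written in \cite{BC}. On $\T^3$ the means cannot be omitted: sound waves depending only on $(t,x_3)$ have $B=0$ and $\varrho\ne0$. Thus the relation $\phi=0$ in \cite[Theorem 1]{BC} should be read as $\np\phi=0$.

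\subsection{Global overview}

\subsubsection{Preceding results}
For smooth prepared data, the RMHD limit was obtained by Guillard \cite{Gui} from the theory of Klainerman and Majda \cite{KM}. Besse and Cheverry \cite{BC} treated weak solutions and general data, building on \cite{Sch,LM98}. To our knowledge, theirs is the only previous result on this limit for weak solutions. They assume that $\mu_\perp,\eta_\perp,\mu_\pa,\eta_\pa$ are all positive, and they obtain only weak convergence of the parallel components. They also ask whether transverse dispersion makes the irrotational velocity vanish strongly on $\R^3$, as dispersion does in \cite{DG}.

\subsubsection{The loss of parallel compactness}
If $\mu_\pa=\eta_\pa=0$, all the unknowns may oscillate and concentrate in $x_3$. We meet three difficulties.
\begin{itemize}
\item The quadratic terms must converge without compactness. The Alfv\'en waves and the slow waves of \eqref{rmhd} have four distinct parallel speeds, and the nonlinearity only couples different speeds (see \cite{SCD}). This calls for the div--curl lemma of Murat and Tartar \cite{Mur,Tar} in $(t,x_3)$.
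\item At parallel frequencies of order $1/\e$, oblique magnetosonic waves carry finite energy. We show that they exert no mean force, by identities in the spirit of the local method of Lions and Masmoudi \cite{LM99}. A term $\sigma\np\varrho$ appears on the way. An analogous term occurs in the work of Fanelli, Kwon and Wr\'oblewska-Kami\'nska \cite{FKW}, where the counterpart of $\sigma$ is compact. Here it need not be.
\item At the parallel scale $\e^2$, the perturbation $\e B$ need not be small. We rule out finer concentration by using the sign of the magnetic pressure, in analogy with the pressure estimates of \cite{Lio}.
\end{itemize}

\subsubsection{Plan of the work}
Section \ref{s:res} contains the statements. Section \ref{s:weak} proves weak convergence, Section \ref{s:nec} constructs the counterexamples, and Section \ref{s:strong} proves strong convergence. Two tools are recorded in the appendix.

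\section{Main results}\label{s:res}

\subsection{Notation}
Fix $T>0$ and put $\Omega_T=(0,T)\times\Omega$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $L^p_TX$ for $L^p(0,T;X)$, and $L^p_\pa L^q_\perp$ for mixed norms. The transverse Leray projector is $\PP=1-\QQ$; on $\T^3$ it preserves the means. The function $\chi\in C_c^\infty((-2,2);[0,1])$ is even and equals $1$ on $[-1,1]$. Triples $U=(\varrho,m,B)$ carry the norm $\|U\|^2=\int(b\varrho^2+|m|^2+|B|^2)$, with scalar product $(\cdot,\cdot)$. Define
\[
\cD^\e U=(0,\ \Delta^\e_\mu m+\lambda^\e\nabla_\e\nabla_\e\cdot m,\ \Delta^\e_\eta B),\qquad\dd^\e(U)=-(\cD^\e U,U)\ge0,
\]
and let $\cD,\dd$ be the same objects at $\e=0$. Finally, put
\[
\Pi=\frac{a\big(\rho^\gamma-1-\gamma(\rho-1)\big)}{\e^2(\gamma-1)},\qquad U^\e=(\varrho^\e,m^\e,B^\e),\qquad X^\e=(0,v^\e,B^\e),
\]
\[
Y^\e=\Big(\operatorname{sgn}(\rho^\e-1)\sqrt{2\Pi^\e/b},\ \sqrt{\rho^\e}\,v^\e,\ B^\e\Big).
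\]
The physical energy is exactly $\frac12\|Y^\e\|^2$.

\subsection{Weak solutions}
An \emph{admissible family} is a sequence, indexed by $\e\to0$, of distributional solutions of \eqref{mhd} on $[0,T)\times\Omega$ with data $(\rho^\e_0,\rho_0^\e v^\e_0,B^\e_0)$, such that $\rho^\e\ge0$, $v^\e,B^\e\in L^2_TH^1$, and
\begin{equation}\label{energy}
\tfrac12\|Y^\e(t)\|^2+\int_0^t\dd^\e(X^\e)\le\tfrac12\|Y^\e_0\|^2\le C_0\qquad\text{for a.e. }t.
\end{equation}
On $\T^3$ we require $\int B^\e_{0\pa}=0$, so that $\langle B^\e_\pa\rangle=0$. For existence with isotropic dissipation, see \cite{HW}. After extraction, $Y_0^\e\wto U_0=(\varrho_0,v_0,B_0)$ in $L^2$.

A \emph{weak solution} of \eqref{rmhd} is a distributional solution $U=(\varrho,v,B)\in L^\infty_TL^2$ with $\int_0^T\dd(U)<\infty$. The first equation is tested against fields with $\np\cdot\psi_\perp=0$. We use the representative that is weakly continuous in time.

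\subsection{The range of validity}
Consider the following conditions.
\begin{itemize}
\item[(H1)] $\mu_\perp>0$ and $\eta_\perp>0$.
\item[(H2)] Either $\mu_\pa,\eta_\pa>0$ (\emph{case P}), or $\mu_\pa=\eta_\pa=0$ (\emph{case Z}).
\item[(H3)] $\liminf_{\e\to0}\e^{-4}\mu^\e_\pa>0$.
\end{itemize}

\begin{theorem}[Convergence to RMHD]\label{th1}
Let $\Omega=\T^3$ or $\R^3$, and assume {\rm(H1)--(H3)}. For every admissible family, $v^\e$ is bounded in $L^2(\Omega_T)$ and $\rho^\e\to1$ in $L^\infty_TL^\gamma_{\rm loc}$. Along a subsequence,
\[
Y^\e\wto U=(\varrho,v,B)\ \text{ weakly-$*$ in }L^\infty_TL^2,\qquad U^\e-Y^\e\to0\ \text{ in }L^\infty_TL^1,
\]
and $(v^\e,B^\e)\wto(v,B)$ in $L^2(\Omega_T)$, together with the perpendicular gradients. Every such limit is a weak solution of \eqref{rmhd}, with
\[
(v_\perp,v_\pa,B_\perp,\sigma)|_{t=0}=(\PP v_{0\perp},\,v_{0\pa},\,B_{0\perp},\,B_{0\pa}-\varrho_0).
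\]
\end{theorem}

Case P is the setting of \cite{BC}. Case Z is new. It includes isotropic dissipation, and it puts no lower bound on $\eta_\pa^\e$.

\begin{theorem}[Necessity of the conditions]\label{th2}
Let $\Omega=\T^3$, and let the coefficients be given.
\begin{enumerate}
\item If {\rm(H3)} fails, some admissible family of smooth solutions has $\|v^\e\|_{L^2(\Omega_T)}\to\infty$.
\item If {\rm(H1)} or {\rm(H2)} fails, some admissible family of smooth solutions converges weakly in $L^2(\Omega_T)$ to a triple that does not solve \eqref{rmhd}.
\end{enumerate}
Hence the conclusion of Theorem \ref{th1} holds on $\T^3$ if and only if {\rm(H1)--(H3)} hold.
\end{theorem}

\subsection{Strong convergence}
The singular operator
\[
\cL(\varrho,m,B)=\big(\np\cdot m_\perp,\ (\np\phi,0),\ (0,\np\cdot m_\perp)\big)
\]
is skew-adjoint. Let $\cG(\tau)=e^{-\tau\cL}$, and let $\sP_0$ be the orthogonal projector on $\ker\cL$. Set
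\[
\Delta_\kappa=\tfrac12\Big(\mu_\perp+\lambda+\frac{\eta_\perp}{1+b}\Big)\Delta_\perp+\tfrac12\Big(\mu_\pa+\frac{\eta_\pa}{1+b}\Big)\dz^2,\qquad W^\e(t)=\cG(t/\e)e^{t\Delta_\kappa}(1-\sP_0)U_0 .
\]

\begin{theorem}[Energy equality and strong convergence]\label{th3}
Assume {\rm(H1)--(H3)}, and take a subsequence as in Theorem \ref{th1}.
\begin{enumerate}
\item Every weak solution of \eqref{rmhd} belongs to $C([0,T];L^2)$ and satisfies
\[
\tfrac12\|U(t)\|^2+\int_0^t\dd(U)=\tfrac12\|U(0)\|^2\qquad(0\le t\le T).
\]
\item Suppose that $Y^\e_0\to U_0$ strongly in $L^2$. On $\T^3$, suppose also that $\sP_0U_0=U_0$. Then
\[
Y^\e-U-W^\e\to0\quad\text{in }L^\infty_TL^2(\Omega).
\]
The velocity and magnetic components of $\np(X^\e-U-W^\e)$ tend to $0$ in $L^2(\Omega_T)$. In case P, this holds with the full gradient.
\item On $\R^3$, in case P, and with no further condition on the data, $(v^\e,B^\e)\to(v,B)$ and $\QQ v^\e_\perp\to0$ strongly in $L^2_TL^2_{\rm loc}$.
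\end{enumerate}
\end{theorem}

Point (3) answers the question of \cite{BC} recalled above.

\begin{remark}
We do not prove uniqueness for \eqref{rmhd}, necessity on $\R^3$, or point {\rm(2)} for unprepared periodic data.
\end{remark}

\begin{remark}
On $\T^3$, the density is centered in \cite{BC} at its mean $\bar\rho^\e\to1$. Replacing $(t,\rho,v)$ by $(t/\sqrt{\bar\rho^\e},\rho/\bar\rho^\e,\sqrt{\bar\rho^\e}v)$ gives our normalization, with a constant $a^\e\to a$. The proof of Theorem \ref{th1} is unaffected.
\end{remark}

\section{Asymptotic analysis for general data}\label{s:weak}

This section proves Theorem \ref{th1}. We drop the superscript $\e$ from the unknowns. With $q=(\gamma-1)\Pi+|B|^2/2$, which is bounded in $L^\infty_TL^1$, the system reads
\begin{align}
&\partial_t\varrho+\e^{-1}\np\cdot m_\perp+\dz m_\pa=0,\label{E1}\\
&\partial_tm_\perp+\e^{-1}\np\phi-\dz B_\perp+\nabla_\e\cdot(m_\perp\otimes v-B_\perp\otimes B)+\np(q-\lambda^\e\nabla_\e\cdot v)=\Delta^\e_\mu v_\perp,\label{E2}\\
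&\partial_tm_\pa+b\dz\varrho+\nabla_\e\cdot(m_\pa v-B_\pa B)+\e\dz(q-\lambda^\e\nabla_\e\cdot v)=\Delta^\e_\mu v_\pa,\label{E3}\\
&\partial_tB_\perp-\dz v_\perp+\nabla_\e\cdot(B_\perp\otimes v-v_\perp\otimes B)=\Delta^\e_\eta B_\perp,\label{E4}\\
&\partial_t\sigma-\dz m_\pa+\np\cdot(\sigma v_\perp-v_\pa B_\perp)=\Delta^\e_\eta B_\pa.\label{E5}
\end{align}

\subsection{Uniform bounds}
Put $\ell=1$ in case P and $\ell=\e^2$ in case Z. Let
\[
\theta=\frac3{2\gamma}<1,\qquad N_l(u)=\|u\|_2+\|\np u\|_2+l\|\dz u\|_2 .
\]
The one-dimensional Sobolev inequality gives
\begin{equation}\label{trace}
\|u\|_{L^\infty_\pa L^2_\perp}\le C\e^{-1/2}N_\e(u).
\end{equation}

\begin{lemma}\label{l:bounds}
We have $U^\e-Y^\e=O(\e)$ in $L^\infty_TL^1$. The quantities $N_\ell(v)$, $N_0(B)$, $N_\e(v_\pa)$ and $N_\e(B_\pa)$ are bounded in $L^2(0,T)$. So is $N_1(B)$ in case P. If $f$ is a component of $U^\e$, then for a.e. $t$ and all $u,g$,
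\begin{align}
\|fu\|_1&\le C\|u\|_2^{1-\theta}N_\ell(u)^\theta,\label{prod1}\\
\e\|fgu\|_1&\le C\e^{1/(2\gamma)}N_\e(g)\big(\|u\|_{L^2_\pa L^\infty_\perp}+\e\|u\|_\infty\big).\label{prod2}
\end{align}
\end{lemma}

\begin{proof}
Let $R=\{|\rho(t)-1|>1/2\}$. By \eqref{energy},
\[
\int_{R^c}\varrho^2+\e^{-2}\int_R(1+\rho)^\gamma\le C,\qquad\text{and hence}\qquad\int_\Omega\frac{|U^\e|^2}{1+\rho}\le C.
\]
The first components of $U^\e$ and $Y^\e$ differ by $O(\e\varrho^2)$ on $R^c$, and by $O(\e^{-1}(1+\rho)^\gamma)$ on $R$. The second components differ by $(\sqrt\rho-1)\sqrt\rho\,v$, and $\|\sqrt\rho-1\|_2\le C\e$. This proves the first assertion.

For $0<l\le1$, use H\"older's inequality and the Gagliardo--Nirenberg inequality for $L^{2\gamma/(\gamma-1)}$ in the variables $(x_\perp,x_3/l)$. They give, with $C$ independent of $l$,
\begin{equation}\label{GN}
\int_R(1+\rho)|u|^2\le C(\e^2/l)^{1/\gamma}\|u\|_2^{2-2\theta}N_l(u)^{2\theta}.
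\end{equation}
With $l=A\e^2$ we get $\|v\|_2^2\le C+CA^{-1/\gamma}N_{A\e^2}(v)^2$. For a large fixed $A$, the term $\|v\|_2^2$ on the right is absorbed. Then \eqref{energy} and (H1)--(H3) bound $N_\ell(v)$. The other bounds follow from \eqref{energy} and from
\[
\e\dz v_\pa=\nabla_\e\cdot v-\np\cdot v_\perp,\qquad\e\dz B_\pa=-\np\cdot B_\perp .
\]
Finally, $\|fu\|_1\le C\|u\|_2+C(\int_R(1+\rho)|u|^2)^{1/2}$. Together with \eqref{GN} for $l=\ell$, this proves \eqref{prod1}. For \eqref{prod2}, replace $u$ by $\e gu$, and apply \eqref{trace} and \eqref{GN} to $g$, with $l=\e$.
\end{proof}

In particular, $m-v=\e\varrho v=O(\e)$ in $L^2_TL^1$, and all quadratic fluxes in \eqref{E2}--\eqref{E5} are bounded in $L^2_TL^1$.

\subsection{Control of $B^\e$ at very high parallel frequencies}
In case Z, the dissipation gives no useful bound on $\dz B_\perp$. The next lemma replaces such a bound.

\begin{lemma}\label{l:tail}
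In case Z, $\displaystyle\lim_{\delta\to0}\limsup_{\e\to0}\big\|\mathbf 1_{\{\delta\e^2|D_\pa|\ge1\}}B\big\|_{L^2(\Omega_T)}=0$.
\end{lemma}

\begin{proof}
For $B_\pa$ this follows from Lemma \ref{l:bounds}. We treat $B_\perp$ in three steps.

\smallskip\noindent\underline{Step 1}. \emph{A test function.} Let $J_h$ be convolution in $x_3$ with $h^{-1}j(\cdot/h)$, where $j\in C_c^\infty(-1,1)$ is even, nonnegative and of integral one. Then $1-J_h=\dz I_h$, where the kernel of $I_h$ is bounded by $1$ and supported in $[-h,h]$. Let $K$ be convolution in $x_\perp$ with an even nonnegative $k\in C_c^\infty(\R^2)$. Let $\Theta$ be a smooth scalar or vector function on $\R^2$, with $\Theta(0)=0$ and $\Theta'$ compactly supported. For $0<\delta\le1$, set
\[
h=\delta\e^2,\qquad h'=\e\eta_\pa^\e,\qquad z=\e^{-1}\Theta(\e B_\perp),\qquad\zeta=KJ_{h'}I_hz.
\]
Write $[u]=\|u\|_2+\e\|u\|_\infty$. Lemma \ref{l:bounds} gives $\|U^\e u\|_1\le C[u]$. Since $[z]\le C$, we have, uniformly in time and for fixed $k,\Theta$,
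\begin{equation}\label{z1}
[\zeta]+[\np\zeta]\le C\e^2,\qquad[\dz\zeta]+\|\dz\zeta\|_{L^2_\pa L^\infty_\perp}\le C .
\end{equation}
We claim that, as $\e\to0$,
\begin{equation}\label{z2}
\int_0^T[\partial_t\zeta]\,dt\le C_k\,\delta^{1/2}\|\Theta'\|_\infty+o(1).
\end{equation}
For fixed $\e$ we have $B\in L^2_TH^1$ and $(\partial_t-\Delta^\e_\eta)B_\perp\in(L^1+L^2)(\Omega_T)$. The chain rule is therefore valid, by mollification. It gives
\[
\partial_tz=\Theta'\dz v_\perp+\e B_\pa\Theta'\dz v_\perp+F-\np\cdot(z\otimes v_\perp)+\eta^\e_\perp\Delta_\perp z+\dz(\eta^\e_\pa\dz z-\e zv_\pa),
\]
where $\Theta'=\Theta'(\e B_\perp)$ and
\[
F=z\nabla_\e\cdot v+\Theta'(B_\perp\cdot\np v_\perp-B_\perp\nabla_\e\cdot v)+O\big(\e\eta^\e_\perp|\np B|^2+\e\eta_\pa^\e|\dz B|^2\big).
\]
Both $F$ and $z\otimes v_\perp$ are bounded in $L^1(\Omega_T)$. Young's inequality gives
\[
[KI_hu]\le C_k\delta^{1/2}\e^2\min\big(\|u\|_2,\|u\|_{L^2_\pa L^1_\perp}\big),\qquad[KI_hu]\le C_k\e\|u\|_1,
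\]
and perpendicular derivatives may be put on $k$. By (H3), $\dz v=O(\e^{-2})$ in $L^2(\Omega_T)$. Thus the first term of $\partial_tz$ gives the main term of \eqref{z2}. By \eqref{trace}, the second is $O(\e^{-3/2})$ in $L^1_TL^2_\pa L^1_\perp$, and it contributes $O(\e^{1/2})$. The next three terms contribute $O(\e)$. For the last one, use $\dz I_h=1-J_h$ and
\[
[K(\e zv_\pa)]\le C\e^{1/2}N_\e(v_\pa),\qquad\int_0^T[KJ_{h'}\eta^\e_\pa\dz z]\,dt\le C\big(1+\e h'^{-1/2}\big)\sqrt{\eta^\e_\pa}\to0 .
\]
This proves \eqref{z2}.

For fixed $\e$, $\zeta$ belongs to $W^{1,1}(0,T;H^n)$ for every $n$, so we may test \eqref{E2} and \eqref{E3} with it. By \eqref{z1}, the following contributions tend to zero: the boundary terms in time, the viscous terms (since $\mu_\pa^\e\to0$), and all perpendicular derivatives, including $\e^{-1}\np\phi$. By \eqref{prod2}, so do those of $\e\dz(m_\perp v_\pa)$ and $\e\dz(BB_\pa)$. Put $P=\e^{-2}(p-a)+\rho v_\pa^2+\frac12|B_\perp|^2$. We obtain, for scalar and vector $\Theta$ respectively,
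\begin{equation}\label{virial}
\Big|\iint P\,\e\dz\zeta\Big|,\quad\Big|\iint B_\perp\cdot\dz\zeta\Big|\ \le\ C_k\,\delta^{1/2}\|\Theta'\|_\infty+o(1).
\end{equation}

\smallskip\noindent\underline{Step 2}. \emph{Large values of $\e B_\perp$.} Take $\delta=1$, $k\ge1$ on $[-2\pi,2\pi]^2$, and $\Theta(y)=1-\chi(|y|/A)$ with $A\ge1$. Put $\Xi=\Theta(\e B_\perp)$, so that $\|\Xi\|_1\le C\e^2A^{-2}$. Then $\e\dz\zeta=\Xi_1-\Xi_2$, where $\Xi_1=KJ_{h'}\Xi$ and $\Xi_2=J_h\Xi_1$ are nonnegative and
\[
\|\Xi_1\|_1=\|\Xi_2\|_1\le C\e^2A^{-2},\qquad\|\Xi_2\|_\infty\le CA^{-2}.
\]
We have $\frac12|B_\perp|^2-a\e^{-2}\le P\le C(\e^{-2}+|Y^\e|^2)$. Hence \eqref{virial} gives $\iint|B_\perp|^2\Xi_1\le C/A+o(1)$. The operator $J_{h'}$ can be removed, because $h'\|\dz B\|_{L^2(\Omega_T)}\to0$.

Tile each perpendicular slice by squares $Q$ of side $2\pi$. On $Q$ we have $K\Xi\ge\int_Q\Xi$. Ladyzhenskaya's inequality then gives
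\[
\int_Q|B_\perp|^2\Xi\le\|B_\perp\|_{L^4(Q)}^2\Big(\int_Q\Xi\Big)^{1/2}\le C\|B_\perp\|_{H^1(Q)}\Big(\int_Q|B_\perp|^2K\Xi\Big)^{1/2}.
\]
Sum over $Q$, integrate in $(t,x_3)$, and use the Cauchy--Schwarz inequality. We find
\begin{equation}\label{equi}
\limsup_{\e\to0}\iint_{\{\e|B_\perp|\ge2A\}}|B_\perp|^2\le CA^{-1/2}.
\end{equation}

\smallskip\noindent\underline{Step 3}. \emph{Conclusion.} Take $\Theta(y)=y\chi(|y|/2A)$, and let $k$ be a mollifier of width $\delta'$. By \eqref{equi}, $\|z-B_\perp\|_{L^2(\Omega_T)}\le CA^{-1/4}+o(1)$. Also $\|(1-KJ_{h'})B\|_{L^2(\Omega_T)}\le C\delta'+o(1)$. The second bound in \eqref{virial} becomes
\[
\limsup_{\e\to0}\iint B_\perp\cdot(1-J_h)B_\perp\le C_{k,A}\delta^{1/2}+CA^{-1/4}+C\delta'.
\]
The symbol of $1-J_h$ is nonnegative, and it is bounded below by a positive constant on $\{h|\xi_3|\ge1\}$. Let $\delta\to0$, and then $A\to\infty$ and $\delta'\to0$.
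\end{proof}

\subsection{Reduction to a regularized system}
For $0<\delta<1$, let $\Lambda=\chi(\delta|D_\perp|)$ on $\T^3$, and $\Lambda=\chi(\delta|D_\perp|)(1-\chi(|D_\perp|/\delta))$ on $\R^3$. Set
\[
S=\Lambda\,\chi(\delta\ell D_\pa).
\]

\begin{lemma}\label{l:red}
Let $f$ be a component of $U^\e$ and $g$ a component of $v$, or let both be components of $B$. For $\psi\in C_c^\infty(\Omega_T)$,
\[
\lim_{\delta\to0}\limsup_{\e\to0}\Big|\iint\psi\,(fg-Sf\,Sg)\Big|=0 .
\]
\end{lemma}

\begin{proof}
The integral equals $\iint fu$, with $u=(1-S)(\psi g)+S(\psi(1-S)g)$. On $\R^2$, the operator $\chi(|D_\perp|/\delta)$ has norm $O(\delta)$ from $L^1$ to $L^2$, and from $L^2$ to $L^\infty$. Therefore $\|u\|_2\le C\delta N_\ell(g)$ and $N_\ell(u)\le CN_\ell(g)$. By \eqref{prod1}, the integral is $O(\delta^{1-\theta})$ whenever $N_\ell(g)$ is bounded in $L^2(0,T)$. There remain the products of two components of $B$ in case Z. For these, Lemma \ref{l:tail} and the bound on $N_0(B)$ give $\lim_\delta\limsup_\e\|u\|_{L^2(\Omega_T)}=0$.
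\end{proof}

Now fix $\delta$, and write
\[
r=S\varrho,\quad n=Sm,\quad H=SB,\quad s=H_\pa-r,\quad\Phi=br+H_\pa,\quad w=S\big((1+\e B_\pa)v_\perp\big).
\]
The maps $\e S:L^1\to L^2$, $\e S:L^2\to L^\infty$ and $S:L^2\to L^2_\pa L^\infty_\perp$ are uniformly bounded. Hence $r,n,H$ and $\e Sq$ are bounded in $L^\infty_TL^2$, and $w$ is bounded in $L^2(\Omega_T)$. By duality, \eqref{prod2} gives
\begin{equation}\label{small}
\e S(U^\e v_\pa)\to0,\qquad\e S(U^\e B_\pa)\to0\qquad\text{in }L^2(\Omega_T).
\end{equation}
In particular $n_\pa-Sv_\pa\to0$ in $L^2(\Omega_T)$. By \eqref{trace}, $w-Sv_\perp=O(\e^{1/2})$ in $L^1_TL^2$. Up to errors that vanish in $L^1(\Omega_T)$, the regularized perpendicular fluxes of \eqref{E2}--\eqref{E5} are thus
\[
\begin{aligned}
T_1&=n_\perp\otimes w-H_\perp\otimes H_\perp,&T_2&=n_\pa w-H_\pa H_\perp,\\
T_3&=H_\perp\otimes w-w\otimes H_\perp,&T_4&=sw-n_\pa H_\perp .
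\end{aligned}
\]

Let $\cK$ be the class of sequences $F+\dz G$, where $F$ is bounded in $L^2_TH^{-3/4}$, $G\to0$ in $L^2(\Omega_T)$, and both have spectrum in $\{|\xi_\perp|\le2/\delta\}$. The operator $\Lambda$ maps $L^1$ into $H^{-3/4}$. The parallel diffusion terms, after applying $S$, are of type $F$ in case P and of type $\dz G$ in case Z. Together with \eqref{small}, this gives
\begin{equation}\label{reg}
\begin{aligned}
&\partial_tn_\perp+\e^{-1}\np\Phi-\dz H_\perp\in\cK,&&\partial_tn_\pa+\dz(br+\e Sq)\in\cK,\\
&\partial_tH_\perp-\dz w\in\cK,&&\partial_ts-\dz n_\pa\in\cK .
\end{aligned}
\end{equation}

Call $(f,g)$ a \emph{pair} if $f,g$ converge weakly in $L^2(\Omega_T)$, have spectrum in $\{|\xi_\perp|\le2/\delta\}$, and satisfy $\partial_tf+\dz g\in\cK$. Sequences in $\cK$ are relatively compact in $H^{-1}_{\rm loc}(\Omega_T)$, and $\np f,\np g$ are bounded in $L^2$. Apply Lemma \ref{l:dc} to $(f_1,0,0,g_1)$ and $(g_2,0,0,-f_2)$. It shows that
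\begin{equation}\label{dc}
f_1g_2-g_1f_2\ \text{ passes to the weak limit for any two pairs }(f_1,g_1),\ (f_2,g_2).
\end{equation}

\subsection{Passage to the limit in the quadratic terms}
Extract weakly convergent subsequences by Lemma \ref{l:bounds}. Multiplying \eqref{E1} and \eqref{E2} by $\e$, and using $\nabla_\e\cdot B=0$, we see that the limit satisfies the constraints of \eqref{rmhd}. The weak limits of $(r,n,H)$ and $w$ are the images of $U$ and of its component $v_\perp$ under $S_0=\lim_{\e\to0}S$.

\begin{lemma}\label{l:quad}
The quantities $\np\cdot T_2$, $T_3$ and $T_4$ converge in distributions to the same expressions in the weak limits. So does $\np\cdot T_1$ when tested against fields with $\np\cdot\psi_\perp=0$.
\end{lemma}

\begin{proof}
For $T_3$ and $T_4$, apply \eqref{dc} to the pairs $(H_\perp,-w)$ and $(s,-n_\pa)$. We turn to $T_1$ and $T_2$.

\smallskip\noindent\underline{Step 1}. \emph{Splitting.} Choose $M=M_\e\to\infty$ so slowly that $M\le\e^{-1/4}$ and $M\|G\|_{L^2(\Omega_T)}\to0$ for each $G$ occurring in \eqref{reg}. Set
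\[
\vartheta=\tfrac\pi2\chi(\e D_\pa/M),\qquad f^{\rm lo}=(\sin\vartheta)f,\qquad f^{\rm hi}=(\cos\vartheta)f .
\]
The commutators of these multipliers with a test function have norm $O(\e/M)$ on $L^2$. Hence $fg-f^{\rm lo}g^{\rm lo}-f^{\rm hi}g^{\rm hi}\to0$ in distributions, for bounded sequences in $L^2(\Omega_T)$. Moreover $f^{\rm hi}\wto0$, and $f^{\rm lo}$ has the same weak limit as $f$.

\smallskip\noindent\underline{Step 2}. \emph{High frequencies.} We have $\e^{-1}\np\Phi^{\rm hi}=\dz G$, with $G=O(1/M)$ in $L^2$. Thus $(n^{\rm hi}_\perp,-H^{\rm hi}_\perp)$ is a pair, as is $(H_\perp^{\rm hi},-w^{\rm hi})$. By \eqref{dc}, the high part of $T_1$ tends to zero. The bounds on $N_\e(v_\pa)$ and $N_\e(B_\pa)$ give $n_\pa^{\rm hi},H_\pa^{\rm hi}\to0$ in $L^2$. So the high part of $T_2$ tends to zero as well.

\smallskip\noindent\underline{Step 3}. \emph{The low frequency system.} The map $u\mapsto\e(Su)^{\rm lo}$ has norm $O(\sqrt{\e M})=o(1/M)$ from $L^1$ to $L^2$. Since $w-n_\perp=\e S(\sigma v_\perp)$, both $(w-n_\perp)^{\rm lo}$ and $\e(Sq)^{\rm lo}$ are $o(1/M)$ in $L^2(\Omega_T)$. For each term $F+\dz G$ in \eqref{reg},
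\[
\|\e(F+\dz G)^{\rm lo}\|_{L^2(\Omega_T)}\le C\e(M/\e)^{3/4}+2M\|G\|_{L^2(\Omega_T)}\to0 .
\]
From now on we omit ``lo'' and replace $w$ by $n_\perp$. Put $d_t=\e\partial_t$ and $d=\e\dz$. By \eqref{reg} and \eqref{E1}, the five quantities
\begin{equation}\label{lin}
d_tH_\pa+\np\cdot n_\perp,\quad d_tn_\perp+\np\Phi-dH_\perp,\quad d_tn_\pa+b\,dr,\quad d_tH_\perp-dn_\perp,\quad d_ts-dn_\pa
\end{equation}
tend to zero in $L^2(\Omega_T)$. Also $\np\cdot H_\perp=-dH_\pa$.

Write $\sim$ when a difference tends to zero in distributions. For fixed $\e$ the fields are $H^1$ in time and smooth in space. Their products are uniformly bounded in $L^1$. Leibniz's rule therefore gives $f\,d_tg\sim-g\,d_tf$ and $f\,dg\sim-g\,df$. In particular $f\,df\sim0$. Below, the errors \eqref{lin} are only multiplied by undifferentiated fields.

\smallskip\noindent\underline{Step 4}. \emph{The flux $T_2$.} Write $T_2=(n_\pa n_\perp+brH_\perp)-\Phi H_\perp$. The bracket passes to the limit by \eqref{dc}, applied to $(n_\pa,br)$ and $(H_\perp,-n_\perp)$. Next, $\np\cdot(\Phi H_\perp)=H_\perp\cdot\np\Phi-\Phi\,dH_\pa$, and
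\begin{align*}
H_\perp\cdot\np\Phi&\sim-H_\perp\cdot d_tn_\perp\sim n_\perp\cdot d_tH_\perp\sim n_\perp\cdot dn_\perp\sim0,\\
\Phi\,dH_\pa&\sim br\,ds\sim-bs\,dr\sim s\,d_tn_\pa\sim-n_\pa d_ts\sim-n_\pa dn_\pa\sim0 .
\end{align*}
For the weak limits, $\np\cdot(\Phi H_\perp)$ also vanishes, by the constraints.

\smallskip\noindent\underline{Step 5}. \emph{The flux $T_1$.} With $u=\QQ n_\perp$ and $\beta=\QQ H_\perp$,
\[
T_1=(\PP n_\perp\otimes n_\perp-\PP H_\perp\otimes H_\perp)+(u\otimes\PP n_\perp-\beta\otimes\PP H_\perp)+(u\otimes u-\beta\otimes\beta).
\]
The first two brackets pass to the limit by \eqref{dc}, since $(\PP n_\perp,-\PP H_\perp)$, $(H_\perp,-n_\perp)$ and $(\beta,-u)$ are pairs. As $u,\beta\wto0$, we must show that the third contributes nothing. Both $u$ and $\beta$ are perpendicular gradients. Up to a gradient, the divergence of the third bracket is therefore
\begin{align*}
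u\,\np\cdot u-\beta\,\np\cdot\beta&\sim-u\,d_tH_\pa+\beta\,dH_\pa\sim H_\pa(d_tu-d\beta)\sim-H_\pa\np\Phi\\
&=-(bs\np r+n_\pa\np n_\pa)+\tfrac12\np(n_\pa^2-br^2-H_\pa^2).
\end{align*}
The expression $bs\np r+n_\pa\np n_\pa$ passes to the limit by \eqref{dc}, applied to $(s,-n_\pa)$ and $(\np n_\pa,b\np r)$. In the limit, $\np\Phi=0$ gives $\np s=-(1+b)\np r$. The limit is thus a perpendicular gradient.
\end{proof}

We can now finish the proof of Theorem \ref{th1}. Combine Lemmas \ref{l:red} and \ref{l:quad}, and let $\delta\to0$, so that $S_0\to1$ strongly on $L^2$. This identifies the perpendicular fluxes in \eqref{E2}--\eqref{E5}. Their bound in $L^2_TL^1$ extends the conclusion to test functions that do not vanish at $t=0$. The parallel quadratic fluxes carry a factor $\e$. The linear terms and the data converge weakly, and the gradients in \eqref{E2} disappear against divergence-free test fields. Lower semicontinuity gives $\int_0^T\dd(U)<\infty$. \qed

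\section{Necessity of the conditions}\label{s:nec}

This section proves Theorem \ref{th2}, so $\Omega=\T^3$.

\subsection{A layer of low density}
Assume that (H3) fails. Put $\kappa=\sqrt{\mu^\e_\pa}$, and take a sequence along which $\varpi=\kappa/\e^2\to0$. Let $y=x_3/\e^2$ for $|x_3|\le\pi$, and choose $F\in C_c^\infty(-1,1)$ with $\int F'^2=1$. The data
\[
\rho_0=1-(1-\kappa^2)\chi(y),\qquad v_0=0,\qquad B_0=\e^{-1}F'(y)e_1
\]
have bounded energy. We take the planar solution $\e v=(u_1,0,u_3)$, $\e B=(H,0,0)$, depending only on $(t,x_3)$.

It is global and smooth by the classical one-dimensional argument of \cite{KS}. Indeed, let $G$ be the mean-free primitive of $\rho u_3$. Then
\[
(\partial_t+u_3\dz)\big(G+(\mu^\e_\pa+\e^2\lambda^\e)\log\rho\big)=\frac1{2\pi}\int\big(\rho u_3^2+p+\tfrac12H^2\big)dx_3-p-\tfrac12H^2 .
\]
For fixed $\e$, the energy bounds $G$ in $L^\infty$ and $H$ in $L^2_TL^\infty$. So $\rho$ is bounded above, and then away from zero. The usual parabolic estimates then propagate smoothness.

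In the variables $y$ and $\tau=t/(\e^2\kappa)\in[0,1]$, we have
\begin{gather*}
\partial_\tau\rho+\kappa\partial_y(\rho u_3)=0,\qquad\partial_\tau H+\kappa\partial_y(Hu_3-u_1)=\varpi\eta^\e_\pa\partial_y^2H,\\
\partial_\tau(\rho u_1)+\kappa\partial_y(\rho u_1u_3-H)=\varpi\kappa^2\partial_y^2u_1 .
\end{gather*}
The energy is $\int(\frac12\rho|u|^2+\frac12H^2+\e^2\Pi)\,dy$, where $\e^2\Pi$ is a fixed convex function of $\rho$. The dissipation bounds $\varpi\iint(\kappa^2|\partial_yu_1|^2+\eta_\pa^\e|\partial_yH|^2)$.

Suppose that $v^\e$ is bounded in $L^2(\Omega_T)$ along a subsequence. Then $\|\kappa u\|_{L^2_{\tau,y}}\le C\sqrt\varpi\to0$. The first two equations give $\rho(\tau)\to1-\chi$ and $H(\tau)\to F'$ in distributions, for each $\tau$. These limits already carry the limiting initial energy. By lower semicontinuity, $\int\rho|u|^2dy\to0$ for each $\tau$. Moreover,
\[
\frac d{d\tau}\int\rho F^2\le C\kappa\Big(\int\rho F^2\Big)^{1/2},\qquad\int\rho_0F^2\le C\kappa^2,
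\]
so that $\int\rho F^2\le C\kappa^2$ on $[0,1]$. Test the third equation with $F/\kappa$:
\[
\frac1\kappa\int\rho u_1F\,dy\Big|_{\tau=1}=\int_0^1\!\!\int(\rho u_1u_3-H-\varpi\kappa\partial_yu_1)F'\,dy\,d\tau .
\]
The left side tends to $0$, and the right side tends to $-1$. This contradiction proves point (1).

\subsection{Approximation of smooth RMHD solutions}
The next lemma is a standard stability statement in the manner of \cite{KM}. We give the proof because the coefficients may degenerate. Define the symmetric operator
\[
\cA(\varrho,m,B)=\big(m_\pa,\ (-B_\perp,b\varrho),\ (-m_\perp,0)\big).
\]

\begin{lemma}\label{l:smooth}
Let $U$ be a smooth solution of \eqref{rmhd} on $[0,T]\times\T^3$ with $\varrho(0)=B_\pa(0)=0$. For small $\e$, the solution of \eqref{mhd} with data $(1,v(0),B(0))$ is smooth on $[0,T]$, and $(\varrho^\e,v^\e,B^\e)\to U$ in $L^\infty_TH^3$. None of {\rm(H1)--(H3)} is needed.
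\end{lemma}

\begin{proof}
Use the unknown $Z=(r,v,B)$, with $r=(p-a)/(b\e)$. The system becomes
\[
A_0(\e r)(\partial_t+v\cdot\nabla_\e)Z+\e^{-1}\cL Z+\cA\dz Z+C_\e(B)Z=\cD^\e Z .
\]
Here $A_0=\operatorname{diag}(a/p,\rho,1)$, and $C_\e(B)$ is the first-order operator with symmetric coefficients
\[
C_\e(B)Z'=\Big(0,\ \sum_kB_k\nabla_\e B'_k-B\cdot\nabla_\e B',\ B\nabla_\e\cdot v'-B\cdot\nabla_\e v'\Big).
\]
This symmetric hyperbolic--parabolic system preserves $\nabla_\e\cdot B=0$. Its local smooth solution continues while the $H^3$ norm is bounded and $p$ stays away from zero \cite{Kaw}.

System \eqref{rmhd} says that $\cL U=0$ and that $E=(\partial_t+v_\perp\cdot\np+\cA\dz+C_0(B)-\cD)U$ lies in the range of $\cL$. On the torus we can thus solve $\cL U_1=-E$ with $U_1$ smooth. Then $U+\e U_1$ solves the system up to $o(1)$ in $L^\infty_TH^3$.

Let $W=Z-U-\e U_1$, so that $W(0)=O(\e)$. Put $\mathcal E=\sum_{|\alpha|\le3}(A_0\partial^\alpha W,\partial^\alpha W)$ and $\mathcal F=\sum_{|\alpha|\le3}\dd^\e(\partial^\alpha W)$. While $\|W\|_{H^3}\le1$, the function $\partial_tA_0$ is bounded, and the equation for $W$ gives
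\[
\|[\partial^\alpha,A_0]\partial_tW\|_2\le C\e\|\partial_tW\|_{H^2}\le C\|W\|_{H^3}+C\e\mathcal F^{1/2}+o(1).
\]
The term $\cL/\e$ drops out by skew-adjointness. The other terms obey the usual $H^3$ product estimates. Hence $\mathcal E'+\mathcal F\le C\mathcal E+o(1)$, and Gronwall's lemma concludes.
\end{proof}

\subsection{Oscillating shear solutions}
Assume that (H1) or (H2) fails. By Lemma \ref{l:smooth} and a diagonal argument, it suffices to find smooth solutions $U_n$ of \eqref{rmhd}, with bounded energy and $\varrho(0)=B_\pa(0)=0$, whose weak limit is not a solution. We adapt the shear flows of DiPerna and Majda \cite{DM}. At least one of the following four cases occurs:
\[
\begin{array}{c|c|c}
&j=2&j=3\\\hline
\text{type I}&\mu_\perp=0&\mu_\pa=0<\eta_\pa\\
\text{type II}&\eta_\perp=0<\mu_\perp&\eta_\pa=0<\mu_\pa
\end{array}
\]
Let $y=nx_j$. Put $(\mu',\eta',\iota,\omega)=(\mu_\perp,\eta_\perp,0,0)$ if $j=2$, and $(\mu_\pa,\eta_\pa,1,(\mu_\pa+\eta_\pa)^{-1})$ if $j=3$. Take $v_2=B_2=0$, and let $v_1,B_1$ depend on $(t,y)$. Initially $(v_1,B_1)$ equals $(\cos y,0)$ in type I, and $(0,\cos y)$ in type II.

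The perpendicular equations are then linear. For $j=2$ the solution is stationary. For $j=3$, the initially nonzero component is $\alpha\cos y$ and the other one is $n^{-1}\alpha'\sin y$, where
\[
\alpha''+\omega^{-1}n^2\alpha'+n^2\alpha=0,\qquad\alpha(0)=1,\quad\alpha'(0)=0 .
\]
In all cases, the former component tends uniformly to $e^{-\omega t}\cos y$, and the latter tends to $0$.

Take $(v_\pa,B_\pa)=\operatorname{Re}\big(e^{ix_1}(f,g)(t,y)\big)$ and $\varrho=-B_\pa/b$, where $f(0)=1$, $g(0)=0$ and
\begin{align*}
\partial_tf+iv_1f-iB_1g+\mu_\perp f&=\iota n\partial_yg+\mu'n^2\partial_y^2f,\\
c(\partial_tg+iv_1g)-iB_1f+\eta_\perp g&=\iota n\partial_yf+\eta'n^2\partial_y^2g .
\end{align*}
This linear system has a global smooth solution. Its energy bounds $f,g$ in $L^\infty_TL^2$, and $\sqrt{\mu'}\,n\partial_yf$, $\sqrt{\eta'}\,n\partial_yg$ in $L^2$. We keep the names $f,g$ for the weak limits, and write $f_0,g_0$ for their means in $y$.

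In type I with $j=3$, divide the second equation by $n$. It gives $n\partial_yg\wto-\omega(f-f_0)$. Hence, for both values of $j$,
\[
\partial_tf+ie^{-\omega t}\cos y\,f+\mu_\perp f+\omega(f-f_0)=0,\qquad f(0)=1 .
\]
In type II we have $f=f_0$. If $j=3$, the first equation gives $n\partial_yf\wto-\omega(g-g_0)$. Hence
\[
c\partial_tg+\eta_\perp g+\omega(g-g_0)=ie^{-\omega t}\cos y\,f_0,\qquad f_0'+\mu_\perp f_0=\frac{ie^{-\omega t}}{2\pi}\int_0^{2\pi}g\cos y\,dy,
\]
with $f_0(0)=1$ and $g(0)=0$. The initial values pass to the limit because the corresponding time derivatives are bounded in $L^2$.

The second derivative of $e^{\mu_\perp t}f_0$ at $t=0$ is therefore $-1/2$ in type I, and $-1/(2c)$ in type II. The weak limit of $U_n$ depends only on $(t,x_1)$, with $v_\perp=B_\perp=0$ and $v_\pa=\operatorname{Re}(f_0e^{ix_1})$. If it solved \eqref{rmhd}, then $e^{\mu_\perp t}f_0$ would be constant. This proves point (2). \qed

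\section{Asymptotic analysis in the energy norm}\label{s:strong}

This section proves Theorem \ref{th3}.

\subsection{The energy equality}
The means satisfy their own energy equality, by Fourier series in \eqref{means}. They are orthogonal to the other components, which we write in Els\"asser variables:
\[
Z=(Z_i)_{1\le i\le4}=\big(v_\perp\pm B_\perp,\ v_\pa-\langle v_\pa\rangle\pm\sqrt c\,B_\pa\big).
\]
With $(\nu_i)=(\mp1,\mp c^{-1/2})$ and $u_i=v_\perp+\nu_iB_\perp$, system \eqref{rmhd} becomes
\[
\partial_tZ_i+\nu_i\dz Z_i+u_i\cdot\np Z_i=\big((\mathsf M_\perp\Delta_\perp+\mathsf M_\pa\dz^2)Z\big)_i ,
\]
up to a perpendicular gradient in the two divergence-free blocks. The matrices $\mathsf M_\perp,\mathsf M_\pa$ are constant, symmetric and nonnegative. The energy and the dissipation of $Z$ are twice those of the corresponding part of $U$.

Mollify in $x_\perp$ at scale $\delta$. By Lemma \ref{l:com} and dominated convergence,
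\[
\mathcal R_i^\delta=(u_i\cdot\np Z_i)^\delta-u_i\cdot\np Z_i^\delta\to0\quad\text{in }L^1_TL^1_\pa L^2_\perp .
\]
On each slice, $Z_i^\delta$ is orthogonal to $u_i\cdot\np Z_i^\delta$ and to the pressure gradient. We may therefore truncate according to the energy of the slice. Let $\beta_A(e)=\int_0^e\chi(e'/A)\,de'$.

In case Z, put $e_i(t,x_3)=\|Z_i^\delta\|_{L^2_\perp}^2$. By Fubini's theorem, $Z_i^\delta$ is absolutely continuous with values in $L^2_\perp$ along almost every line $x_3-\nu_it=\text{const}$. Along these lines,
\[
\tfrac12(\partial_t+\nu_i\dz)\beta_A(e_i)=-\chi(e_i/A)\int\big(\np(\mathsf M_\perp Z^\delta)_i\cdot\np Z_i^\delta+\mathcal R_i^\delta\cdot Z_i^\delta\big)dx_\perp .
\]
The last term is at most $\sqrt{2A}\,\|\mathcal R_i^\delta\|_{L^2_\perp}$. Integrate, let $\delta\to0$ and then $A\to\infty$, and sum over $i$. This is the energy equality.

In case P, put $e=\|Z^\delta\|^2_{L^2_\perp}$, and test with $\chi(e/A)Z^\delta$. We have $Z^\delta\in L^2_TH^1$ and $\partial_tZ^\delta\in L^2_TH^{-1}$. The map $Z^\delta\mapsto\chi(e/A)Z^\delta$ is Lipschitz on $L^2$ and has linear growth on $H^1$. So time mollification justifies the chain rule for $\frac12\int\beta_A(e)\,dx_3$. The commutators vanish as before when $\delta\to0$.

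Integration by parts in $x_3$ produces, in addition, terms where $\dz$ falls on $\chi(e/A)$. Since $|\dz e|\le2\sqrt e\,\|\dz Z^\delta\|_{L^2_\perp}$ and $e\le\|Z\|^2_{L^2_\perp}$, they are bounded by
\[
C\iint_{\{\|Z\|^2_{L^2_\perp}\ge A\}}\big(\|Z\|^2_{L^2_\perp}+\|\dz Z\|^2_{L^2_\perp}\big)\,dx_3\,dt ,
\]
uniformly in $\delta$. This tends to zero as $A\to\infty$, and the equality follows again. In both cases, weak continuity and continuity of the norm give $U\in C([0,T];L^2)$. This proves point (1).

\subsection{The filtered profile}
Since $v=m-\e\varrho v$, equations \eqref{E1}--\eqref{E5} give
\begin{equation}\label{abs}
\partial_tU^\e+\e^{-1}\cL U^\e+\cA\dz U^\e=\cD^\e U^\e+F^\e ,
\end{equation}
where $F^\e$ is a sum of first and second space derivatives of functions bounded in $L^2_TL^1$. Following \cite{Sch,LM98}, put $V^\e=\cG(-t/\e)U^\e$. It is bounded in $L^\infty_TH^{-2}$, and $\partial_tV^\e$ is bounded in $L^2_TH^{-4}$. After extraction, $V^\e(t_\e)\wto V(t)$ whenever $t_\e\to t$. We have $V\in L^\infty_TL^2$, $V(0)=U_0$ and $\sP_0V=U$.

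For $\xi_\perp\ne0$, the nonzero eigenvalues of $\cL$ are $\pm i\sqrt{1+b}\,|\xi_\perp|$. They are simple, and we call their projectors $\sP_\pm$. The unit eigenvectors have $m_\pa=0$, $B_\perp=0$, $\varrho=B_\pa$, $m_\perp$ collinear with $\xi_\perp$, and $|m_\perp|^2=(1+b)|B_\pa|^2=1/2$. For a differential operator $\mathcal C$ with constant coefficients, put $\overline{\mathcal C}=\sum_{j=0,\pm}\sP_j\mathcal C\sP_j$. The form of the eigenvectors gives
\[
\overline{\cA}=\sP_0\cA\sP_0,\qquad\overline{\cD}=\sP_0\cD\sP_0+\Delta_\kappa(1-\sP_0).
\]
If $\Psi\in L^2(\Omega_T)$ has bounded spatial spectrum, then
\begin{equation}\label{avg}
\int_0^T\big(U^\e,\mathcal C\,\cG(t/\e)\Psi\big)\,dt\to\int_0^T(V,\overline{\mathcal C}\Psi)\,dt .
\end{equation}
Indeed, by density we may assume that $\Psi$ is $C_c^\infty$ in time, with no spectrum in $\{0<|\xi_\perp|<\delta\}$. The off-diagonal blocks then oscillate in time with frequency at least $\delta/\e$. One integration by parts shows that they contribute $O(\e)$. For the same reason, \eqref{avg} holds with $(U^\e,V)$ replaced by $(\cG(t/\e)\Psi,\Psi)$.

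On $\R^3$, take $\Psi=(1-\sP_0)\Psi$, with $\widehat\Psi$ smooth and compactly supported in $[0,T)\times\{\xi_\perp\ne0\}$. Stationary phase in $\xi_\perp$ gives
\[
\|\cG(\tau)\Psi(t)\|_{W^{2,\infty}}\le C(1+|\tau|)^{-1/2}.
\]
Test \eqref{abs} with $\cG(t/\e)\Psi$. The contribution of $F^\e$ tends to zero, and \eqref{avg} yields
\begin{equation}\label{heat}
(1-\sP_0)V(t)=e^{t\Delta_\kappa}(1-\sP_0)U_0 .
\end{equation}

\subsection{Convergence of the energy and of the dissipation}
Assume the hypotheses of point (2), and write $\bar\dd(V)=-(\overline\cD V,V)$. Let $\Psi=\mathbf 1_{\{|D|\le N\}}V$. Use \eqref{avg} and $m-v=O(\e)$ in $L^2_TL^1$. For each $t$ we get
\begin{equation}\label{lsc}
0\le\int_0^t\dd^\e\big(X^\e-\cG(\cdot/\e)\Psi\big)=\int_0^t\dd^\e(X^\e)-\int_0^t\bar\dd(\Psi)+o(1).
\end{equation}
Letting $N\to\infty$ gives $\liminf\int_0^t\dd^\e(X^\e)\ge\int_0^t\bar\dd(V)$.

Take times $t_\e\to t$ outside the exceptional null sets. By Lemma \ref{l:bounds}, $\cG(-t_\e/\e)Y^\e(t_\e)\wto V(t)$ in $L^2$. Hence \eqref{energy} gives
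\begin{equation}\label{chain}
\tfrac12\|V(t)\|^2+\int_0^t\bar\dd(V)\le\tfrac12\limsup\|Y^\e(t_\e)\|^2+\int_0^t\bar\dd(V)\le\tfrac12\|U_0\|^2 .
\end{equation}
On $\R^3$, the two ends are equal, by point (1) and \eqref{heat}. On $\T^3$, point (1) shows that $\sP_0V=U$ alone accounts for $\frac12\|U_0\|^2$. Thus $V=U$, so \eqref{heat} holds and the two ends are again equal.

In both cases $V\in C([0,T];L^2)$ and $\cG(t/\e)V=U+W^\e$. In particular $V$ is determined by $U$ and $U_0$, so the last extraction was unnecessary. Equality in \eqref{chain} makes the convergence of $\cG(-t_\e/\e)Y^\e(t_\e)$ strong. Since the times are arbitrary, $Y^\e-U-W^\e\to0$ in $L^\infty_TL^2$.

Next choose $t_\e\to T$ with $\int_{t_\e}^T\dd^\e(X^\e)\le\e$. Then \eqref{energy} gives $\int_0^T\dd^\e(X^\e)\to\int_0^T\bar\dd(V)$. The middle term of \eqref{lsc} at $t=T$ thus tends to $\int_0^T\bar\dd(V-\Psi)$. Letting $N\to\infty$ gives the convergence of the gradients. This proves point (2).

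\subsection{Local compactness in the whole space}
Let $\Omega=\R^3$, assume case P, and fix $\delta$. Then $S$ does not depend on $\e$. By \eqref{abs}, $(\partial_t+\e^{-1}\cL)SU^\e$ is bounded in $L^2(\Omega_T)$. Hence $\sP_0SU^\e$ is bounded in $H^1(\Omega_T)$, and it is compact in $L^2_TL^2_{\rm loc}$.

If $f\in L^2(\R^2)$ has spectrum in $\{|\xi_\perp|\le2/\delta\}$, polar coordinates and Plancherel's theorem in $\tau$ give
\[
\sup_{x_\perp}\int_\R\big|e^{\pm i\tau|D_\perp|}f(x_\perp)\big|^2d\tau\le C\int_0^\infty\!\!\int_{\mathbb S^1}r^2|\widehat f(r\omega)|^2\,d\omega\,dr\le C\delta^{-1}\|f\|^2_{L^2_\perp}.
\]
Integrate this in $x_3$, and use Duhamel's formula and Minkowski's inequality. We get $(1-\sP_0)SU^\e=O(\sqrt\e)$ in $L^2_TL^2_{\rm loc}$. Its perpendicular velocity component is $S\QQ m^\e_\perp$, and $S(m^\e-v^\e)\to0$ in $L^2(\Omega_T)$. This proves point (3) for the fields regularized by $S$.

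Finally, $v^\e$, $B^\e$ and $\QQ v_\perp^\e$ are bounded in $L^2_TH^1$. As in Lemma \ref{l:red}, their images under $1-S$ are $O(\delta)$ in $L^2_TL^2_{\rm loc}$, uniformly in $\e$. Let $\delta\to0$. \qed

\appendix
\section{Toolbox}

\begin{lemma}[Div--curl lemma \cite{Mur,Tar}]\label{l:dc}
Let $O\subset\R^d$ be open, and let $E^\e\wto E$ and $F^\e\wto F$ in $L^2_{\rm loc}(O;\R^d)$. If $\operatorname{div}E^\e$ and $\operatorname{curl}F^\e$ are relatively compact in $H^{-1}_{\rm loc}(O)$, then $E^\e\cdot F^\e\to E\cdot F$ in distributions.
\end{lemma}

The next lemma is a two-dimensional variant of the commutator lemma of DiPerna and Lions \cite{DL}.

\begin{lemma}\label{l:com}
On $\R^2$ or $\T^2$, let $f^\delta=k_\delta*f$ be a standard mollification at scale $\delta$. For $u,f\in H^1$,
\[
\|(u\cdot\nabla f)^\delta-u\cdot\nabla f^\delta\|_{L^2}\le C\|\nabla u\|_{L^2}\sup_x\|\nabla f\|_{L^2(B(x,\delta))}.
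\]
The supremum tends to zero with $\delta$.
\end{lemma}

\begin{proof}
The commutator equals $\int k_\delta(y)(u(x-y)-u(x))\cdot\nabla f(x-y)\,dy$. Apply the Cauchy--Schwarz inequality in $y$, and integrate the square in $x$. The remaining factor is at most $\|\nabla u\|_{L^2}^2\int k_\delta^2|y|^2dy$. In dimension two, this last integral does not depend on $\delta$. The final assertion is the absolute continuity of the integral.
\end{proof}

\end{document}
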